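\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{frontmatter}

\title{Bounded exact solutions and multi-kinks of the reverse space-time higher-order modified self-steepening nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which Darboux solutions of the reverse space-time higher-order modified self-steepening nonlinear Schr\"odinger equation are bounded. On the zero background, for every order $N$, boundedness is shown to be equivalent to one lower bound on a Hankel determinant. This leads to a spectral classification of the kinks and solitons that stay bounded at large times. Solitons need conjugate pairs of eigenvalues, while the eigenvalues of kinks must lie on one vertical line and alternate in the sign of their imaginary parts. We then construct globally smooth bounded solutions with any odd number of kinks and any number of solitons. Steep kinks can be made to collide regularly, whereas the collision of broad kinks can blow up. The same vertical line governs kinks on a plane-wave background, where we obtain globally bounded solutions with $2N$ kinks for every $N$.
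\end{abstract}

\end{frontmatter}

\section{Introduction}
Nonlocal integrable equations have been studied intensively since Ablowitz and Musslimani introduced the parity-time symmetric nonlinear Schr\"odinger (NLS) equation and its reverse space-time relatives \cite{am1,am2}. The Darboux transformation (DT) adapts easily to these equations, but the positivity that keeps its determinants away from zero in the local case is lost. Yang \cite{yang} showed that nonlocal solitons may collapse repeatedly and that multi-solitons need not be superpositions of single ones. A determinant formula therefore does not by itself provide a solution on the whole $(x,t)$-plane.

For a reverse-space derivative NLS equation, Zhou \cite{zhou} proved that Darboux solutions of any even degree are bounded if the eigenvalues have argument $\pi/4$ and certain free constants are small. A reverse space-time reduction fixes those constants up to sign, so this mechanism is not available. Kinks of low order are known for the nonlocal modified Korteweg--de Vries equation \cite{jz,zy,zty}. For that equation Rybalko \cite{ryb} recently found two-soliton solutions joining zero to an oscillating wave, and observed that they blow up along curves.

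Recently, Wang and Wu \cite{ww} introduced the equation
\begin{align}\label{eq}
\ii q_t&+\ii q_{xxx}+3\Big(qrq_x-\frac{\ii}{2}q^3r^2\Big)_x
+\rho\,(2q_{xx}-3q^3r^2-2\ii q^2r_x-10\ii qrq_x)\notag\\
&+4\rho^2(\ii q_x-q^2r-2q)+8\rho^3q=0,\qquad r(x,t)=-q(-x,-t),
\end{align}
with a real parameter $\rho$. They gave an $N$-fold DT with $2N$ spectral parameters $\lambda_j$ and displayed, for $N=1,2$, kinks, exponentially decaying solitons and other waves. The regularity and boundedness of these solutions were not examined.

In this paper we address these questions for all $N$. We call the numbers $z_j=\lambda_j^{-2}$ eigenvalues and always take them distinct. A solution is called \emph{bounded at infinity} if it is bounded outside a compact subset of $\R^2$. The results are as follows.
\begin{enumerate}
\item On the zero background we give a necessary and sufficient condition for boundedness, with no further assumption on the eigenvalues (Theorem \ref{t1}).
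\item If at most one eigenvalue is real and no three have the same speed, we list all solutions that are bounded at infinity (Theorem \ref{t2}). Kinks require a real eigenvalue $z_0$, and their own eigenvalues must lie on the \emph{resonance line}
\begin{equation}\label{line}
\re z=\rho-\frac{z_0}{2}.
\end{equation}
The kink in Fig.~2(b) of \cite{ww} violates this condition and has infinitely many poles.
\item For every $\rho$, each combination of numbers of kinks and solitons allowed by this list is realized by a smooth solution bounded on all of $\R^2$ (Theorem \ref{t3}).
\item On plane waves the same line appears, and it carries globally bounded solutions with $2N$ kinks (Theorem \ref{t4}).
\end{enumerate}
To our knowledge, no bounded multi-kink of Eq.~\eqref{eq} was known before. The comparison of dominant exponentials that we use is standard in soliton theory, see for example \cite{bc,dm}.

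Section \ref{s2} simplifies the Lax pair, and Section \ref{s3} puts the DT in Hankel form. Section \ref{s4} treats the two backgrounds, and Section \ref{s5} contains the conclusions. Two determinant estimates are proved in the Appendix.

\section{Lax pair and dispersion relation}\label{s2}
Set
\[
k=\lambda^{-1},\quad z=k^2,\quad \Omega(z)=4z^3-8\rho z^2,\quad
q=u\,e^{2\ii\rho x-8\ii\rho^2t},\quad r=v\,e^{-2\ii\rho x+8\ii\rho^2t}.
\]
Then $|u|=|q|$, and the reduction reads $v(x,t)=-u(-x,-t)$. After the factor $e^{(\ii\rho x-4\ii\rho^2t)\sigma_3}$ is removed from the eigenfunction, the Lax pair of \cite{ww} takes the Kaup--Newell form \cite{kn}
\begin{equation}\label{lax}
\Psi_x=\begin{pmatrix}-\ii z&ku\\ kv&\ii z\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}V_1&V_2\\V_3&-V_1\end{pmatrix}\Psi,
\end{equation}
where
\begin{align*}
V_1&=-\ii\Omega(z)-2\ii uvz^2+\big(u_xv-uv_x-\tfrac{3\ii}{2}u^2v^2+4\ii\rho uv\big)z,\\
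V_2&=k\big[4uz^2+(2\ii u_x+2u^2v-8\rho u)z+K\big],\\
V_3&=k\big[4vz^2+(-2\ii v_x+2uv^2-8\rho v)z+\tilde K\big],\\
K&=-u_{xx}+3\ii uvu_x+\tfrac32u^3v^2-4\ii\rho u_x-4\rho u^2v,\\
\tilde K&=-v_{xx}-3\ii uvv_x+\tfrac32u^2v^3+4\ii\rho v_x-4\rho uv^2.
\end{align*}
The compatibility conditions are $u_t=K_x$ and $v_t=\tilde K_x$.

For $z_j=\alpha_j+\ii\eta_j$ put $E_j=e^{-2\ii(z_jx+\Omega(z_j)t)}$. If $\eta_j\neq0$, define the sign, \emph{speed} and frequency of $z_j$ by
\[
\epsilon_j=\sgn\eta_j,\qquad s_j=4\eta_j^2-12\alpha_j^2+16\rho\alpha_j,\qquad d_j=8(\rho-\alpha_j)|z_j|^2 .
\]
Comparing coefficients gives
\begin{equation}\label{cubic}
\Omega(z)+s_jz-d_j=4(z-z_j)(z-z_j^*)(z+2\alpha_j-2\rho).
\end{equation}
In particular,
\[
E_j=e^{-2\ii[z_j(x-s_jt)+d_jt]},\qquad |E_j|=e^{2\eta_j(x-s_jt)} .
\]
The last factor in \eqref{cubic} is the origin of the line \eqref{line}.

\section{Darboux transformation}\label{s3}
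We use the DT of \cite[Proposition 1]{ww}, which for the Kaup--Newell problem goes back to \cite{imai,steudel,xhw}. In the present variables it reads as follows.

\begin{proposition}[\cite{ww}]\label{p1}
Let $u$ correspond to a solution of Eq.~\eqref{eq}. Let $k_1,\dots,k_{2N}$ have distinct nonzero squares $z_j$, and let $(\psi_{1,j},\psi_{2,j})^T$ solve \eqref{lax} at $k=k_j$ with $\psi_{1,j}(x,t)=\psi_{2,j}(-x,-t)$. Determine polynomials $a(z)$ and $b(z)$, of degrees at most $N$ and $N-1$, by
\begin{equation}\label{int}
a(0)=1,\qquad a(z_j)\psi_{1,j}+k_jb(z_j)\psi_{2,j}=0\quad(j=1,\dots,2N).
\end{equation}
Then $u[N]=u+\partial_xb(0)$ corresponds to a solution $q[N]$ of Eq.~\eqref{eq}.
\end{proposition}

Thus $q[N]$ is a quotient of entire functions. We say that it is bounded on a set if it is bounded where the denominator does not vanish.

Take any finite set $J$ of distinct nonzero nodes $z_j$, with weights $\mu_j$ that are nonzero multiples of $e^{-2\ii z_jx}$. Put $m_l=\sum_j\mu_jz_j^l$. By the Cauchy--Binet formula,
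\begin{equation}\label{tau}
\tau_n^l:=\det(m_{l+i+i'})_{i,i'=0}^{n-1}=\sum_{S\subset J,\ |S|=n}\Delta_S^2\prod_{j\in S}\mu_jz_j^l,
\end{equation}
where $\Delta_S$ is the Vandermonde determinant of the nodes in $S$. Here $l$ is an index, $\tau^l_0=1$, and $\tau_n^l=0$ for $n<0$ or $n>|J|$. For $0\le n\le|J|$ the function $\tau_n^l$ is not identically zero in $x$. Indeed, if the nodes are ordered by a generic real linear functional, the $n$ largest give an exponent shared by no other $S$. We may therefore define
\[
f_n=\frac{\tau_{n+1}^0\tau_n^0}{(\tau_n^1)^2},\qquad g_n=\frac{\tau_{n-1}^1\tau_n^1}{(\tau_n^0)^2}.
\]

The operator $D=\frac{\ii}{2}\partial_x$ satisfies $Dm_l=m_{l+1}$. We need the classical identities of the Toda and Volterra lattices (see, e.g., \cite{chm}):
\begin{align}
\tau_n^{l-1}\tau_n^{l+1}-(\tau_n^l)^2&=\tau_{n+1}^{l-1}\tau_{n-1}^{l+1},\label{ia}\\
\tau_n^lD^2\tau_n^l-(D\tau_n^l)^2&=\tau_{n+1}^l\tau_{n-1}^l,\label{ib}\\
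\tau_n^lD\tau_n^{l+1}-\tau_n^{l+1}D\tau_n^l&=\tau_{n+1}^l\tau_{n-1}^{l+1},\label{ic}\\
\tau_{n-1}^{l+1}D\tau_n^l-\tau_n^lD\tau_{n-1}^{l+1}&=\tau_n^{l+1}\tau_{n-1}^l.\label{id}
\end{align}
The first three are the Desnanot--Jacobi identity for a Hankel matrix of size $n+1$. The fourth is the same identity after the last column is replaced by $(1,0,\dots,0)^T$.

\begin{lemma}\label{pole}
Let $0\le n\le|J|$. If neither $f_n$ nor $g_n$ has a pole at $x_0$, then $\tau_n^0(x_0)\tau_n^1(x_0)\neq0$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, \eqref{ic} and \eqref{id} give
\[
D\log\frac{\tau_n^1}{\tau_n^0}=f_ng_n,\qquad
D\log g_n=f_ng_n-\frac{\tau_n^1\tau_{n-1}^0}{\tau_n^0\tau_{n-1}^1}.
\]
Multiplying the second relation by $f_ng_n$ and using \eqref{ib}, we get
\[
D^2\log\tau_n^0=(f_ng_n)^2-f_nDg_n .
\]
The right side is holomorphic at $x_0$, so $\tau_n^0(x_0)\ne0$. The first relation then gives $\tau_n^1(x_0)\neq0$.
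\end{proof}

For the zero seed, the symmetry in Proposition \ref{p1} forces $\psi_{1,j}/\psi_{2,j}=E_j$. From now on
\[
\omega(z)=\prod_j(z-z_j),\qquad Z=\prod_jz_j,\qquad \mu_j=\frac{E_j}{k_j\,\omega'(z_j)}.
\]

\begin{proposition}\label{p2}
For the zero seed, $u[N]=-2\ii Zf_N$ and $v[N]=2\ii Z^{-1}g_N$.
\end{proposition}
\begin{proof}
By \eqref{int} and Lagrange interpolation,
\[
\frac{b(z)}{\omega(z)}=-\sum_j\frac{\mu_ja(z_j)}{z-z_j}.
\]
The condition $\deg b\le N-1$ means that $\sum_j\mu_ja(z_j)z_j^l=0$ for $0\le l<N$. Hence $\tau_N^1a(z)$ is the determinant with first row $(1,z,\dots,z^N)$ and further rows $(m_l,\dots,m_{l+N})$, $0\le l<N$. Setting $z=0$ above gives $b(0)=Z\tau_{N+1}^{-1}/\tau_N^1$. By \eqref{id}, \eqref{ic} and \eqref{ia},
\[
D\log\frac{\tau_{N+1}^{-1}}{\tau_N^1}
=\frac{\tau_{N+1}^0\tau_N^{-1}}{\tau_{N+1}^{-1}\tau_N^0}-\frac{\tau_{N+1}^0\tau_{N-1}^1}{\tau_N^0\tau_N^1}
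=\frac{\tau_{N+1}^0\tau_N^0}{\tau_{N+1}^{-1}\tau_N^1},
\]
which proves the formula for $u[N]$. Next, for $|S|=n$,
\begin{equation}\label{coef}
\frac{\Delta_S^2}{\prod_{j\in S}\omega'(z_j)}=\frac{(-1)^{n(n-1)/2}}{\prod_{i\in S,\,j\notin S}(z_i-z_j)} .
\end{equation}
Replacing each $S$ in \eqref{tau} by its complement, we obtain
\[
\tau_n^l(-x,-t)=(-1)^NZ^l\,\tau_{2N-n}^{1-l}(x,t)\prod_j(k_jE_j)^{-1}.
\]
This gives the formula for $v[N](x,t)=-u[N](-x,-t)$.
\end{proof}

\section{Exact solutions on different backgrounds}\label{s4}
\subsection{Zero background}
Write $E_S=\prod_{j\in S}E_j$ and
\[
\tau_N^1=\sum_{|S|=N}c_SE_S,\qquad \Pi=\prod_j(1+|E_j|).
\]
All the constants $c_S$ are nonzero.

We first describe limits along a sequence of points $(x_\nu,t_\nu)$. Let $M_\nu>0$. After passing to a subsequence, $E_j(x_\nu,t_\nu)/M_\nu$ tends to infinity for $j$ in a set $I$, to a nonzero limit for $j$ in a set $J$, and to zero otherwise. Suppose that $n=N-|I|$ satisfies $0\le n\le|J|$. Let a hat denote the quantities of Section \ref{s3} for the nodes in $J$ and the weights
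\[
\hat\mu_j(\xi)=\lim_\nu M_\nu^{-1}\mu_j(x_\nu+\xi,t_\nu)\prod_{i\in I}(z_j-z_i)^2 .
\]
Only the sets with $I\subset S\subset I\cup J$ survive in \eqref{tau}. Hence, at the points $(x_\nu+\xi,t_\nu)$ and locally uniformly in $\xi$,
\begin{equation}\label{lim1}
\frac{\tau^l_{|I|+n'}}{M_\nu^{n'}\Delta_I^2\prod_{i\in I}\mu_iz_i^l}\longrightarrow\hat\tau_{n'}^l(\xi),\qquad n'=n-1,\ n,\ n+1 .
\end{equation}
With $Z_I=\prod_{i\in I}z_i$, it follows that away from the zeros of $\hat\tau_n^0\hat\tau_n^1$
\begin{equation}\label{lim2}
M_\nu^{-1}f_N\longrightarrow Z_I^{-2}\hat f_n,\qquad M_\nu g_N\longrightarrow Z_I^2\hat g_n .
\end{equation}

\begin{theorem}\label{t1}
The solution $q[N]$ is bounded on $\R^2$ (respectively, at infinity) if and only if there is $\gamma>0$ such that
\begin{equation}\label{crit}
|\tau_N^1|\ge\gamma\,\Pi
\end{equation}
on $\R^2$ (respectively, outside a compact set). In that case $q[N]$ is real-analytic there, each of its derivatives is bounded there, and the following balance condition holds.
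\begin{itemize}
\item[\textup{(B)}] At every point, at most $N$ of the numbers $|E_j|$ are greater than $1$, and at most $N$ are less than $1$.
\end{itemize}
\end{theorem}
\begin{proof}
Every $\tau_n^l$ and each of its derivatives is $O(\Pi)$. So \eqref{crit} implies the stated regularity and bounds.

Conversely, let $q[N]$ be bounded in either sense. Then so is $q[N](-x,-t)$, and hence so are $f_N$ and $g_N$.

Suppose that $N+1$ of the $|E_j|$ exceed $1$ at some point. Let $(x_\nu,t_\nu)$ tend to infinity along the ray through this point, and let $M_\nu$ be the $(N+1)$-th largest of the $|E_j(x_\nu,t_\nu)|$. Since $\log|E_j|$ is linear, $M_\nu\to\infty$. By the choice of $M_\nu$ we have $0\le n<|J|$, so $\hat f_n\not\equiv0$. Then \eqref{lim2} contradicts the boundedness of $f_N$. This proves the first half of (B), and the map $(x,t)\mapsto(-x,-t)$ gives the second.

Now suppose that $|\tau_N^1|/\Pi\to0$ along a sequence, which in the second case tends to infinity. Take $M_\nu=1$. Condition (B) gives $0\le n\le|J|$. By \eqref{lim2}, $\hat f_n$ and $\hat g_n$ are bounded on the real axis, so $\hat\tau_n^1(0)\ne0$ by Lemma \ref{pole}. Along the sequence, $\Pi$ is comparable to $|E_I|$. Thus \eqref{lim1} shows that $|\tau_N^1|/\Pi$ stays away from zero, a contradiction.
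\end{proof}

The criterion imposes an arithmetic condition on each speed. Let $J_s$ be the set of indices of non-real eigenvalues with speed $s$. We use Bohr's theorem \cite{jt}: if a trigonometric polynomial $P(t)$ is bounded away from zero, then $\arg P(t)=\sigma t+O(1)$, where $\sigma$ is an integer combination of its frequencies.

\begin{proposition}\label{p3}
Let $q[N]$ be bounded at infinity. For every speed $s$ there are integers $n_l$, indexed by the real eigenvalues $z_l$, such that
\begin{equation}\label{res}
\sum_{j\in J_s}\epsilon_j=\sum_ln_l,\qquad
\sum_{j\in J_s}\epsilon_jd_j=\sum_ln_l\big(\Omega(z_l)+sz_l\big).
\end{equation}
\end{proposition}
\begin{proof}
Put $\xi=x-st$, $I=\{i:\eta_i(s-s_i)>0\}$ and $J^\pm=\{j\in J_s:\epsilon_j=\pm1\}$. On the line $\xi=\pm\xi_0$,
\[
\tau_N^1=E_IE_{J^\pm}\,(P_\pm+\text{error}).
\]
Here $P_\pm$ collects the sets $S$ whose non-real part is $I\cup J^\pm$. It is a homogeneous polynomial of degree $N-|I|-|J^\pm|$ in the $E_l$ with $z_l$ real. If we choose $\xi_0$ large and then $t$ large, the error is at most $\gamma/4$. By \eqref{crit}, $|P_\pm|\ge3\gamma/4$ for large $t$, and hence for all $t$ by almost periodicity.

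On these lines $E_l$ has frequency $-2(\Omega(z_l)+sz_l)$. Apply Bohr's theorem to $P_\pm$, divided by the power of one $E_l$ that makes its degree zero. We get
\[
\arg P_\pm=-2t\sum_ln_l^\pm\big(\Omega(z_l)+sz_l\big)+O(1),\qquad\sum_ln_l^\pm=N-|I|-|J^\pm|,
\]
with integers $n_l^\pm$. If there is no real eigenvalue, $P_\pm$ is a nonzero constant and these sums are empty.

By \eqref{crit}, $\partial_x\log\tau_N^1$ is bounded at infinity. So the values of $\arg\tau_N^1$ on the two lines differ by $O(1)$ as $t\to+\infty$. Equating their rates of growth gives \eqref{res} with $n_l=n_l^--n_l^+$.
\end{proof}

Assume now that at most one eigenvalue is real. If there is one, we relabel it $z_0$ and put
\[
\beta=\rho-\tfrac32z_0,
\]
so that the line \eqref{line} is $\re(z-z_0)=\beta$. For a speed $s$, let $J$ consist of $J_s$ and of the index $0$ if it is present. Put $I^\pm=\{i:\pm\eta_i(s-s_i)>0\}$ and
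\begin{equation}\label{F}
F_s^\pm(x,t)=\sum_{S\subset J,\ |S|=N-|I^\pm|}\Delta_S^2\prod_{j\in S}\Big(z_j\mu_j\prod_{i\in I^\pm}(z_j-z_i)^2\Big).
\end{equation}
By \eqref{lim1}, this is the leading part of $\tau_N^1$ near $x=st$ as $t\to\pm\infty$. A non-real eigenvalue is called \emph{unpaired} if its conjugate is not an eigenvalue.

\begin{theorem}\label{t2}
Suppose that no three non-real eigenvalues have the same speed.

\textup{(a)} If no eigenvalue is real, then $q[N]$ is bounded at infinity if and only if the eigenvalues form $N$ conjugate pairs.

\textup{(b)} If exactly one eigenvalue $z_0$ is real, then $q[N]$ is bounded at infinity if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(i)}] All unpaired eigenvalues lie on the line \eqref{line}.
\item[\textup{(ii)}] Their imaginary parts, ordered by increasing modulus, alternate in sign.
\item[\textup{(iii)}] None of the functions $F_s^\pm$ vanishes on $\R^2$.
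\end{enumerate}
\end{theorem}
\begin{proof}
Let $n_+$ be the number of indices with $|E_j|>1$. Off the lines $x=s_jt$, condition (B) says that $n_+=N$ in case (a) and $n_+\in\{N-1,N\}$ in case (b). When $x$ increases through $st$, the number $n_+$ changes by $\sum_{j\in J_s}\epsilon_j$.

\emph{Necessity.} If $J_s=\{j,j'\}$, then (B) forces $\epsilon_j=-\epsilon_{j'}$, and \eqref{res} gives $d_j=d_{j'}$. So $z_j$ and $z_{j'}$ are the two non-real roots of the cubic \eqref{cubic}, and they are conjugate.

If $J_s=\{j\}$, we are in case (b), and \eqref{res} reads $d_j=\Omega(z_0)+s_jz_0$. By \eqref{cubic}, this is (i). On the line \eqref{line} the speed increases with $|\eta_j|$, so (B) gives (ii).

At fixed $\xi=x-st$, the exponentials $E_j$, $j\in J$, have at most two distinct frequencies in $t$. Hence $|F_s^\pm|$ is periodic or constant in $t$. A zero would therefore recur as $t\to\pm\infty$, contradicting \eqref{lim1} and \eqref{crit}. This gives (iii).

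\emph{Sufficiency.} A conjugate pair contributes exactly one to $n_+$. In case (b) the number of unpaired eigenvalues is odd. By (ii), $n_+$ starts at $x=-\infty$ from $N-1$ or $N$, according as the slowest of them has $\epsilon_j=1$ or $-1$, and for $t>0$ it then alternates between these two values. By central symmetry, (B) holds everywhere in both cases.

In case (a), $F_s^\pm$ never vanishes. Indeed, it has two terms, with indices $j,j'$ such that $z_{j'}=z_j^*$. Their ratio is $-k_j/k_{j'}$ times the positive number $E_j/E_{j'}$ and the positive factors $|(z_j-z_i)/(z_j-z_i^*)|^{\pm2}$ from the other pairs. Moreover $k_j/k_{j'}$ is not real, because its square is $z_j/z_j^*$.

Take any sequence tending to infinity and apply \eqref{lim1} with $M_\nu=1$. If $J$ contains no non-real eigenvalue, $\hat\tau_n^1$ is a single nonzero term. Otherwise $x_\nu-st_\nu$ is bounded for some speed $s$, and we may assume $t_\nu\to\pm\infty$. Then $\hat\tau_n^1(0)$ is a limit of values of $F_s^\pm$ with $\xi$ bounded, and it is nonzero by periodicity. Hence \eqref{crit} holds outside a compact set.
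\end{proof}

Condition (iii) is elementary. For an unpaired $z_j$ we have $|I^\pm|=N-1$, and $F_{s_j}^\pm$ is a nonvanishing multiple of $1+Y_j^\pm$, where
\begin{equation}\label{C}
Y_j^\pm=C_j^\pm e^{(2\eta_j-2\ii\beta)(x-s_jt)},\qquad
C_j^\pm=-\frac{k_j}{k_0}\prod_{i\neq0,j}\Big(\frac{z_j-z_i}{z_0-z_i}\Big)^{\pm\sgn(\eta_i(s_j-s_i))}.
\end{equation}
So (iii) only requires that
\begin{equation}\label{nd}
\arg C_j^\pm+\frac{\beta}{\eta_j}\log|C_j^\pm|\not\equiv\pi\pmod{2\pi}.
\end{equation}
For a conjugate pair, $F_s^\pm$ is a nonvanishing multiple of $B_0+e^{\ii\phi}(B_1e^{2\eta_j\xi}+B_2e^{-2\eta_j\xi})$, with constants $B_i$ read off from \eqref{F} and a real linear function $\phi(\xi,t)$. If the pair is off the line \eqref{line}, then $\phi$ depends on $t$, and (iii) becomes $2|B_1B_2|+2\re(B_1B_2^*)>|B_0|^2$.

The limit \eqref{lim2} also shows what these solutions look like. In case (b), far from all the lines $x=s_jt$, we have $J=\{0\}$, and
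\[
u[N]=o(1)\ \text{ if } n_+=N-1,\qquad u[N]=AE_0+o(1)\ \text{ if } n_+=N,
\]
where
\[
A=-2\ii k_0\prod_{i\ne0}\Big(\frac{z_0}{z_i}-1\Big)^{\sgn\log|E_i|}.
\]
Near the line of an unpaired eigenvalue, as $t\to\pm\infty$,
\begin{equation}\label{kink}
u[N]=AE_0\,\frac{Y_j^\pm\,(Y_j^\pm+z_j/z_0)}{(1+Y_j^\pm)^2}+o(1),
\end{equation}
with $A$ taken from the adjacent sector in which $n_+=N$.

Thus each unpaired eigenvalue gives a \emph{kink} between zero and a plane wave. Each conjugate pair gives a \emph{soliton}, across which $n_+$ does not change. The kink is centred at $x-s_jt=\xi_j^\pm:=-\log|C_j^\pm|/(2\eta_j)$, so the collision shifts it by
\begin{equation}\label{shift}
\delta_j=\xi_j^+-\xi_j^-=-\frac1{\eta_j}\sum_{i\ne0,j}\sgn\big(\eta_i(s_j-s_i)\big)\log\Big|\frac{z_j-z_i}{z_0-z_i}\Big| .
\end{equation}

We can now test two examples of \cite{ww}. The exponentially decaying soliton of Fig.~1(b) has eigenvalues $-\ii/2$ and $\ii/8$, so it is unbounded by Theorem \ref{t2}(a). The kink of Fig.~2(b) has $\rho=1$, $z_0=-1/4$ and $z_1=(-60+32\ii)/289$, while \eqref{line} requires $\re z_1=9/8$. For $N=1$, formula \eqref{kink} is exact for any $z_1$, with $Y=-k_1E_1/(k_0E_0)$. Off the line \eqref{line}, $\log Y$ maps $\R^2$ onto $\mathbb C$, so this kink has infinitely many poles.

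Theorem \ref{t2} says nothing about the collision region. The next result controls it, by a suitable choice of the signs of the $k_j$.

\begin{theorem}\label{t3}
Let $\rho\in\R$ and $z_0=k_0^2\in\R\setminus\{0\}$. Let $h_1,\dots,h_{2N-1}$ be nonzero real numbers with alternating signs and strictly increasing moduli. Put $h_0=0$, and let $\nu_j$ be the number of indices $i$ with $h_i>h_j$. For $L>0$ and $j\ge1$ set
\begin{equation}\label{data}
z_j=\rho-\frac{z_0}{2}+\ii Lh_j,\qquad k_j=(-1)^{\nu_j-\nu_0}k_0\sqrt{z_j/z_0},
\end{equation}
with the principal square root.

\textup{(a)} The $(2N-1)$-kink solution $q[N]$ is real-analytic and bounded on $\R^2$ for all sufficiently large $L$. If $z_0=2\rho/3$, this holds for every $L>0$.

\textup{(b)} Let $q[N]$, $N\ge0$, be any solution from the zero seed that is bounded on $\R^2$, and let $\alpha\ne0$ be real and not an eigenvalue. Add the eigenvalues $z_\pm=\alpha\pm\ii\varepsilon$, with $k_\pm\to\pm\sqrt\alpha$ as $\varepsilon\to0$. Then $q[N+1]$ is bounded on $\R^2$ for all small $\varepsilon>0$.

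Consequently, for every $\rho$ there are globally smooth bounded solutions with any odd number of kinks, or none, and any number of solitons.
\end{theorem}
\begin{proof}
(a) Condition (B) holds, as in the proof of Theorem \ref{t2}. So at each point there is an $N$-set $S_*$ containing all $j$ with $|E_j|>1$ and none with $|E_j|<1$. Therefore
\[
\Gamma:=\sum_S|c_SE_S|\ge|c_{S_*}E_{S_*}|\ge4^{-N}\Pi\,\min_S|c_S| .
\]
By Theorem \ref{t1}, it suffices to bound $|\tau_N^1|/\Gamma$ from below.

For all $i\ne j$ we have $z_i-z_j=\ii L(h_i-h_j)(1+O(\beta/L))$. Hence
\[
\omega'(z_j)=(\ii L)^{2N-1}(-1)^{\nu_j}\prod_{i\ne j}|h_j-h_i|\,\big(1+O(\beta/L)\big).
\]
The signs $(-1)^{\nu_j}$ cancel those in \eqref{data}. Up to a factor independent of $S$, we obtain
\[
c_S=\Delta_S(h)^2\prod_{j\in S}w_j\,\big(1+O(\beta/L)\big),\qquad
w_j=\frac{\sqrt{z_j/z_0}}{\prod_{i\ne j}|h_j-h_i|},
\]
where $\Delta_S(h)$ is the Vandermonde determinant of the $h_j$, $j\in S$. We have $|\arg w_j|\le\pi/3$ if $L$ is large, and for every $L$ if $\beta=0$. Moreover, by \eqref{cubic},
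\[
E_j/E_0=e^{y_j+\ii\phi_j},\qquad y_j=\log|E_j|,\qquad\phi_j=-\frac{\beta y_j}{Lh_j}\quad(j\ge1).
\]
If $\beta=0$, there are no errors and no phases. Lemma \ref{sector}(i), applied to the weights $w_j|E_j|$, gives $|\tau_N^1|\ge2^{-N}\Gamma$. If $\beta\neq0$, we first remove the phases by Lemma \ref{phase}, noting that $|c_S/c_{S'}|=O(L^{1/2})$. This gives
\[
|\tau_N^1|\ge\big(2^{-N}-O(L^{-1/2})\big)\Gamma
\]
uniformly on $\R^2$, which proves (a).

(b) Use \eqref{coef} for the enlarged set of eigenvalues, keeping $\omega$ and $c_S$ for the old set. If $S$ is an old $N$-set, the new coefficient of $E_SE_\pm$ is
\[
c_S\,\frac{\sqrt\alpha}{2\ii\varepsilon\,\omega(\alpha)}\,\big(1+O(\varepsilon)\big).
\]
The coefficients of terms containing both or neither of $E_\pm$ are $O(1)$. Each monomial is at most $\Pi_{\rm new}$ in modulus, so uniformly on $\R^2$
\[
2\ii\varepsilon\,\omega(\alpha)\,\tau^1_{N+1,\rm new}=\sqrt\alpha\,(E_++E_-)\,\tau_N^1+O(\varepsilon)\,\Pi_{\rm new}.
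\]
Since $E_+/E_->0$ and $|E_+E_-|=1$, we have $|E_++E_-|\ge\frac12(1+|E_+|)(1+|E_-|)$. Thus \eqref{crit} passes to the new determinant.

The last assertion follows by iterating (b), with $\alpha$ and $\varepsilon$ chosen so that each new speed differs from the previous ones.
\end{proof}

For example, $\rho=3/2$ with $k_0=1$, $k_1=-\sqrt{1+\ii}$, $k_2=-\sqrt{1-2\ii}$, $k_3=\sqrt{1+3\ii}$ gives a globally bounded three-kink solution. When $\beta\ne0$, the restriction to steep kinks cannot be dropped.

\begin{proposition}\label{p4}
Suppose that $z_0$ is real, that the other $2N-1$ eigenvalues are non-real and unpaired, and that $q[N]$ is bounded on $\R^2$ with distinct speeds. Then
\begin{equation}\label{wind}
\Big|\beta\sum_j\epsilon_j\delta_j\Big|<(2N-1)\pi .
\end{equation}
In particular, take the data \eqref{data} with $\beta\ne0$ and $(h_1,h_2,h_3)=(1,-2,3)$. For all small $L$ outside a discrete subset of $(0,\infty)$, the solution $q[2]$ is bounded at infinity but blows up in the collision region.
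\end{proposition}
\begin{proof}
By Theorem \ref{t1}, $T=\tau_N^1/E_0^N$ has a continuous logarithm on $\R^2$. Put $\zeta_j=(2\eta_j-2\ii\beta)(x-s_jt)$ for $j\ge1$, and $\zeta_0=0$. Deep inside each sector between the lines $x=s_jt$, one set $S$ dominates, and
\[
\log T=\ell+\sum_{j\in S}\zeta_j+o(1)
\]
with a constant $\ell$.

Cross the half-line $x=s_jt$, $\pm t>0$, far from the origin and in the direction of increasing $|E_j|$. Then $\ell$ changes by some logarithm $\Lambda_j^\pm$ of $C_j^\pm$. Write $Y=Y_j^\pm$, and let $\operatorname{Log}$ be the principal branch. The continuous logarithm of $1+Y$ equals $\operatorname{Log}(1+Y)$ for $|Y|\le1$, and $\Lambda_j^\pm+\zeta_j+\operatorname{Log}(1+1/Y)$ for $|Y|\ge1$. Matching the two at $|Y|=1$ gives
\[
|\im\Lambda_j^\pm-2\beta\xi_j^\pm|<\pi .
\]
After one turn around the origin $\ell$ returns to its value, so $\sum_j\epsilon_j(\Lambda_j^+-\Lambda_j^-)=0$. This proves \eqref{wind}.

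In the example, \eqref{shift} gives, as $L\to0$,
\[
L\sum_j\epsilon_j\delta_j\longrightarrow-\log\frac32-\frac12\log\frac35-\frac13\log\frac25=\frac16\log\frac{50000}{19683}\neq0 .
\]
So \eqref{wind} fails for small $L$. The left side of \eqref{nd} is analytic in $L>0$, and \eqref{nd} holds for large $L$ by Theorems \ref{t2} and \ref{t3}. Hence it holds outside a discrete set, and there $q[2]$ is bounded at infinity.
\end{proof}

\subsection{Nonzero background}
Take $c>0$ and a real $\kappa\notin\{0,c^2/4\}$. In this subsection $z_0$ is a parameter of the background and not an eigenvalue. Put
\[
z_0=\kappa-\frac{c^2}{2},\qquad W(z)=4z^2+(4z_0-8\rho)z+W_0,\qquad W_0=6z_0^2-2\kappa^2-8\rho z_0 .
\]
The seed is $u=ce^{-2\ii\theta}$, $v=-ce^{2\ii\theta}$, with $\theta=\kappa(x+W_0t)$. Since
\[
\im W(z)=4\im z\,(2\re z+z_0-2\rho),
\]
$W(z)$ is real exactly on the real axis and on the line \eqref{line}.

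Substitution in \eqref{lax} shows that the eigenfunction with the required symmetry is
\[
\Psi=e^{-\ii\theta\sigma_3}e^{(x+W(z)t)\mathcal U}\binom11,\qquad
\mathcal U=\begin{pmatrix}-\ii(z-\kappa)&kc\\-kc&\ii(z-\kappa)\end{pmatrix}.
\]
To diagonalize $\mathcal U$, set $p_*=4\kappa/c^2-1$ and define $p,p'$ by
\[
pp'=-p_*,\qquad p+p'=-\frac{4(z-z_0)}{c^2},\qquad\text{so that}\quad z=-\frac{c^2}{4}(1+p)(1+p').
\]
The vector $\big(\frac{c(1+p)}{2\ii k},1\big)^T$ is an eigenvector of $\mathcal U$ with eigenvalue $\ii H$, where $H=\frac{c^2}{4}(p-p')$. The other eigenvector is obtained by exchanging $p$ and $p'$. If $H\ne0$, the coefficients of these two vectors in $(1,1)^T$ have the ratio $2\ii k/(c(1+p))$.

Attach the index $j$ to the values at $k=k_j$, assume $H_j\ne0$, and put $\Theta_j=H_j(x+W(z_j)t)$. Define
\begin{gather*}
G_{ij}=\frac1{p_ip_j+p_*},\qquad R_j=\frac{p_j'(1+p_j)^2}{p_j(1+p_j')^2},\qquad w_j=w_j^0e^{2\ii\Theta_j},\\
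w_j^0=\frac{2\ii k_j(p_j^2+p_*)}{c(1+p_j)}\Big(\frac{p_j}{p_j'}\Big)^{1-N}\prod_{i\ne j}\frac{p_j-p_i'}{p_j'-p_i'} .
\end{gather*}
Let $R$ and $w$ be the diagonal matrices with entries $R_j$ and $w_j$. We have $R_j\ne1$, because
\[
p'(1+p)^2-p(1+p')^2=(p'-p)(1+p_*).
\]
By Cauchy's determinant formula, the principal minors of $G$ are
\begin{equation}\label{minor}
\det G_S=\prod_{j\in S}\frac1{p_j^2+p_*}\prod_{i<j\in S}\frac{-p_*(p_i-p_j)^2}{(p_ip_j+p_*)^2}\neq0 .
\end{equation}

\begin{proposition}\label{p5}
There is a constant $A\neq0$ such that
\begin{equation}\label{pw}
u[N]=A\,\partial_x\Big(u\,\frac{\det(1+RwG)}{\det(1+wG)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Regard $z$ and $p'$ as functions of $p$, and put
\[
\Phi(p)=a(z)+\frac{c(1+p')}{2\ii}\,e^{2\ii\theta}\,b(z).
\]
The map $(a,b)\mapsto\Phi$ is injective and takes values in the span of $p^{-N},\dots,p^N$. It is therefore bijective, as both spaces have dimension $2N+1$. The conditions \eqref{int} become
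\[
\Phi(p_*)=1,\qquad Y_j(1+p_j)\Phi(p_j)+(1+p_j')\Phi(p_j')=0,\qquad Y_j=\frac{2\ii k_je^{2\ii\Theta_j}}{c(1+p_j)} .
\]
Also $\Phi(-1)=1-2\ii\kappa c^{-1}e^{2\ii\theta}b(0)$, which gives $u[N]=\frac{\ii}{2\kappa}\partial_x(u\,\Phi(-1))$.

Cramer's rule and multilinearity show that $p^N\Phi(p)$ is proportional to
\[
\sum_S\ \prod_{j\in S}Y_j\ \prod_{i<j}(\pi_j-\pi_i)\ \prod_j\pi_j^{-N}(1+\pi_j)(p-\pi_j),
\]
where $S$ runs over all subsets, $\pi_j=p_j$ for $j\in S$, and $\pi_j=p_j'$ otherwise. At $p=p_*$ we have $(1+\pi_j)(p_*-\pi_j)=4\pi_jz_j/c^2$. Dividing by the term $S=\emptyset$ and using \eqref{minor}, the sum becomes
\[
\sum_S\det G_S\prod_{j\in S}w_j=\det(1+wG).
\]
At $p=-1$ the same computation gives an extra factor $R_j$ for each $j\in S$.
\end{proof}

If $\im H_j\ne0$, then $|w_j|$ is a nonconstant exponential of $x-s_jt$, where now $s_j=-\im(H_jW(z_j))/\im H_j$. Suppose these speeds are distinct. Let $I$ be the set of indices $i$ for which $|w_i|\to\infty$ along $x=s_jt$ as $t\to\pm\infty$, and put
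\[
Y_j^\pm=w_j\,\frac{\det G_{I\cup\{j\}}}{\det G_I}.
\]

\begin{theorem}\label{t4}
\textup{(a)} Suppose that all $H_j$ are non-real and that the speeds are distinct. Then $q[N]$ is bounded at infinity if and only if every $z_j$ is real or lies on the line \eqref{line}, and no $Y_j^\pm$ takes the value $-1$.

\textup{(b)} Let $h_1,\dots,h_{2N}$ be nonzero real numbers with distinct moduli, and let $z_j=\rho-z_0/2+\ii Lh_j$. For all large $L$, the signs of the $k_j$ can be chosen so that $q[N]$ is real-analytic and bounded on $\R^2$. As $t\to\pm\infty$ it consists of $2N$ fronts separating plane waves. Across the $j$-th front the amplitude changes by the factor $|R_j|^{\pm1}$. If $\kappa\ne c^2/2$, this factor differs from $1$ for large $L$, so all the fronts are kinks.
\end{theorem}
\begin{proof}
(a) Put $\xi=x-s_jt$. Then $\Theta_j=H_j\xi+H_j(W(z_j)+s_j)t$. The coefficient of $t$ is real, and it vanishes exactly when $W(z_j)$ is real. So $Y_j^\pm$ is periodic or constant in $t$ at fixed $\xi$, and it takes the value $-1$ whenever $W(z_j)$ is not real.

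For bounded $\xi$ and $t\to\pm\infty$, the quotient of determinants in \eqref{pw} is asymptotic to
\[
\frac{1+R_jY_j^\pm}{1+Y_j^\pm}\prod_{i\in I}R_i ,
\]
together with its $\xi$-derivative, away from the zeros of $1+Y_j^\pm$. If $Y_j^\pm=-1$ at some point, this expression has a pole there, because $R_j\ne1$. The pole recurs at arbitrarily large times, so $u[N]$ is not bounded at infinity. This proves necessity.

Conversely, along a sequence tending to infinity, we may assume that all the $|w_j|$ but at most one tend to $0$ or $\infty$. If no $1+Y_j^\pm$ vanishes, it follows that
\begin{equation}\label{crit2}
|\det(1+wG)|\ge\gamma\prod_j(1+|w_j|)
\end{equation}
outside a compact set, for some $\gamma>0$. Both determinants in \eqref{pw} and their derivatives are bounded by a multiple of this product. Hence $u[N]$ is bounded there.

(b) Let $p_j$ be the larger of the two roots, and put $\tilde p_j=-4\ii Lh_j/c^2$. Then
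\[
p_j=\tilde p_j\big(1+O(1/L)\big),\qquad 2\ii H_j=2Lh_j+O(1).
\]
The matrix $\tilde G_{ij}=1/(\tilde p_i\tilde p_j+p_*)$ is real and symmetric, and $\det G_S=\det\tilde G_S\,(1+O(1/L))$ by \eqref{minor}.

Up to a factor $1+O(1/L)$, all the $p_j$ and $p_j'$ are imaginary, so $w_j^0/k_j$ is real up to such a factor. Also $\arg k_j\to\pm\pi/4$ modulo $\pi$. We can therefore choose the sign of each $k_j$ so that $\im w_j^0\ge|w_j^0|/2$.

Since $W(z_j)$ is real, $2\ii\Theta_j=y_j+\ii\phi_j$ with $|\phi_j|\le C|y_j|/L$. The ratios of the coefficients $\det G_S\prod_{j\in S}w_j^0$ are bounded by a power of $L$. Apply Lemma \ref{phase} with $S_*=\{j:y_j>0\}$, and then Lemma \ref{sector}(ii) to $\tilde G$ and the weights $w_j^0e^{y_j}$. We obtain, uniformly on $\R^2$,
\[
|\det(1+wG)|\ge\big(10^{-2N}-O(L^{-1/2})\big)\sum_S\Big|\det G_S\prod_{j\in S}w_j\Big| .
\]
So \eqref{crit2} holds on all of $\R^2$ for large $L$.

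The speeds $s_j=-W(z_j)=4L^2h_j^2+\text{const}$ are distinct. In the sector where $S$ dominates, \eqref{pw} gives $u[N]=-2\ii\kappa A\,u\prod_{j\in S}R_j+o(1)$. Finally, $|R_j|\to|p_*|$ as $L\to\infty$, and $|p_*|\neq1$ when $\kappa\notin\{0,c^2/2\}$.
\end{proof}

\section{Conclusions and discussions}\label{s5}
The $N$-fold DT of Eq.~\eqref{eq} has $2N$ free complex parameters, but boundedness constrains them strongly. On the zero background it is equivalent to the inequality \eqref{crit}, which forces the balance condition (B) and the relations \eqref{res}. In the setting of Theorem \ref{t2}, only conjugate pairs and alternating eigenvalues on the line \eqref{line} remain. Every permitted number of kinks and solitons occurs in a globally smooth bounded solution, and the same line produces multi-kinks of every even order on plane waves.

Some cases are not settled here. With several real eigenvalues, or three eigenvalues of one speed, Theorem \ref{t1} and Proposition \ref{p3} still apply, but we have no explicit list. For $\beta\ne0$, we have not located the transition between the regular collisions of Theorem \ref{t3} and the singular ones of Proposition \ref{p4}. The degenerate DT, which produces the rogue waves of \cite{ww}, is not treated.

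\section*{Appendix}
Part (i) of the first lemma is an instance of the Ostrowski--Taussky inequality \cite{ot}.

\begin{lemma}\label{sector}
Let $w_1,\dots,w_n$ be nonzero complex numbers.

\textup{(i)} If $h_1,\dots,h_n$ are distinct real numbers, $N\le n$ and $|\arg w_j|\le\pi/3$, then
\[
\Big|\sum_{|S|=N}\Delta_S(h)^2\prod_{j\in S}w_j\Big|\ge2^{-N}\sum_{|S|=N}\Delta_S(h)^2\prod_{j\in S}|w_j| .
\]

\textup{(ii)} If $G$ is real and symmetric, $w=\operatorname{diag}(w_j)$ and $\im w_j\ge|w_j|/2$, then
\[
|\det(1+wG)|\ge10^{-n}\sum_S\Big|\det G_S\prod_{j\in S}w_j\Big| .
\]
\end{lemma}
\begin{proof}
(i) The sum on the left is $\det(X_1+\ii X_2)$, where $X_1$ and $X_2$ are the real Hankel matrices with nodes $h_j$ and weights $\re w_j$ and $\im w_j$. The matrix $X_1$ is positive definite, and $X_1^{-1/2}X_2X_1^{-1/2}$ has real eigenvalues. Hence $|\det(X_1+\ii X_2)|\ge\det X_1$. Expand $\det X_1$ by \eqref{tau} and use $\re w_j\ge|w_j|/2$.

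(ii) Replacing $G$ by $|w|^{1/2}G|w|^{1/2}$, we may assume that $|w_j|=1$. The matrix $X=w^{-1}+G$ satisfies $|\im(y^\dagger Xy)|\ge\|y\|^2/2$ for every vector $y$, so $\|X^{-1}\|\le2$. For any diagonal unitary matrix $w'$,
\[
|\det(1+w'G)|=|\det X|\,\big|\det\big(1+X^{-1}(w'^{-1}-w^{-1})\big)\big|\le5^n|\det(1+wG)| .
\]
The $2^n$ minors $\det G_S$ are the Fourier coefficients of $\det(1+w'G)$ on the torus, so each of them obeys the same bound.
\end{proof}

\begin{lemma}\label{phase}
Let $S$ range over a family of subsets of an $n$-element set, and let $c_S\ne0$ satisfy $|c_S/c_{S'}|\le L^C$, with $L\ge1$. Let $y_j,\phi_j$ be real with $|\phi_j|\le C|y_j|/L$, and write $y_S,\phi_S$ for their sums over $S$. Suppose that the family contains a set $S_*$ with $y_j\ge0$ on $S_*$ and $y_j\le0$ off $S_*$. Then
\[
\Big|\sum_Sc_Se^{y_S+\ii\phi_S}\Big|\ge\Big|\sum_Sc_Se^{y_S}\Big|-C'L^{-1/2}\sum_S|c_S|e^{y_S},
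\]
where $C'$ depends only on $n$ and $C$.
\end{lemma}
\begin{proof}
Put $\varrho_S=y_{S_*}-y_S$. This is the sum of $|y_j|$ over the symmetric difference of $S$ and $S_*$, so $|\phi_S-\phi_{S_*}|\le C\varrho_S/L$. Multiply the first sum by $e^{-\ii\phi_{S_*}}$ and compare it with the second, term by term. If $\varrho_S\le\sqrt L$, the relative difference is at most $CL^{-1/2}$. If $\varrho_S>\sqrt L$, both terms have modulus at most $L^Ce^{-\sqrt L}|c_{S_*}|e^{y_{S_*}}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{am1} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110 (2013) 064105.
\bibitem{am2} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017) 7--59.
\bibitem{yang} J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schr\"odinger equations, arXiv:1712.01181.
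\bibitem{zhou} Z.-X. Zhou, Darboux transformations and global solutions for a nonlocal derivative nonlinear Schr\"odinger equation, arXiv:1612.04892.
\bibitem{jz} J.-L. Ji, Z.-N. Zhu, On a nonlocal modified Korteweg--de Vries equation: integrability, Darboux transformation and soliton solutions, Commun. Nonlinear Sci. Numer. Simul. 42 (2017) 699--708.
\bibitem{zy} G. Zhang, Z. Yan, A unified inverse scattering transform and soliton solutions of the nonlocal modified KdV equation with non-zero boundary conditions, arXiv:1810.12143.
\bibitem{zty} X.-F. Zhang, S.-F. Tian, J.-J. Yang, Inverse scattering transform and dynamics of soliton solutions for nonlocal focusing modified Korteweg--de Vries equation, arXiv:2111.14134.
\bibitem{ryb} Y. Rybalko, Riemann--Hilbert approach for the nonlocal modified Korteweg--de Vries equation with a step-like oscillating background, arXiv:2601.15841.
\bibitem{ww} Y. Wang, X.-H. Wu, Exact solutions of the reverse space-time higher-order modified self-steepening nonlinear Schr\"odinger equation, arXiv:2511.03118.
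\bibitem{bc} G. Biondini, S. Chakravarty, Soliton solutions of the Kadomtsev--Petviashvili II equation, J. Math. Phys. 47 (2006) 033514.
\bibitem{dm} A. Dimakis, F. M\"uller-Hoissen, KdV soliton interactions: a tropical view, arXiv:1308.1545.
\bibitem{kn} D.J. Kaup, A.C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978) 798--801.
\bibitem{imai} K. Imai, Generalization of the Kaup--Newell inverse scattering formulation and Darboux transformation, J. Phys. Soc. Jpn. 68 (1999) 355--359.
\bibitem{steudel} H. Steudel, The hierarchy of multi-soliton solutions of the derivative nonlinear Schr\"odinger equation, J. Phys. A 36 (2003) 1931--1946.
\bibitem{xhw} S. Xu, J. He, L. Wang, The Darboux transformation of the derivative nonlinear Schr\"odinger equation, J. Phys. A 44 (2011) 305203.
\bibitem{chm} X.-M. Chen, X.-B. Hu, F. M\"uller-Hoissen, Non-isospectral extension of the Volterra lattice hierarchy, and Hankel determinants, arXiv:1712.01730.
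\bibitem{jt} B. Jessen, H. Tornehave, Mean motions and zeros of almost periodic functions, Acta Math. 77 (1945) 137--279.
\bibitem{ot} A.M. Ostrowski, O. Taussky, On the variation of the determinant of a positive definite matrix, Indag. Math. 13 (1951) 383--385.
\end{thebibliography}

\end{document}
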